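\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cl}{\operatorname{cl}}

\title[Capillary hypersurfaces and the obstacle problem]{Nearly tangential stable capillary hypersurfaces on arbitrary supports and the obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an angle-independent curvature estimate for stable minimal capillary hypersurfaces in $\R^{n+1}$, $2\le n\le5$, that meet their support almost tangentially. No assumption is made on the mean curvature of the support or on area. On a closed support, we deduce an area bound and show that the tangential limits are $C^{1,1}$ hypersurfaces governed by the obstacle problem for area. Conversely, a strictly stable minimal hypersurface that leaves the support tangentially, at points of negative mean curvature, is the limit of exactly one family of stable minimal capillary hypersurfaces.
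\end{abstract}
\maketitle

\section{Introduction}

Let $S\subset\R^{n+1}$ be a smooth properly embedded hypersurface that bounds a connected open set $D(S)$. We call $S$ a support and denote its outward normal by $\nu(S)$. Let $\Sigma\subset\cl D(S)$ be a nonempty smooth properly embedded minimal hypersurface with $\Sigma\cap S=\partial\Sigma$. Assume that $\Sigma\setminus\partial\Sigma$ separates an open set $E(\Sigma)\subset D(S)$ from its complement, and let $\nu(\Sigma)$ point out of $E(\Sigma)$. We say that $\Sigma$ is a minimal capillary hypersurface with angle $0<\theta<\pi$ if $\nu(\Sigma)\cdot\nu(S)=\cos\theta$ on $\partial\Sigma$. This is the Euler--Lagrange condition for the free energy
\begin{equation}\label{energy}
|\Sigma|+\cos(\theta)\,|S(\Sigma)|,
\end{equation}
where $S(\Sigma)=S\cap\cl E(\Sigma)$ is the wetted region. We say that $\Sigma$ is stable in an open set $U$ if
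\begin{equation}\label{stability}
Q(f)=\int_\Sigma\big(|\nabla^\Sigma f|^2-|h(\Sigma)|^2f^2\big)+\int_{\partial\Sigma}\Big(H(\partial\Sigma)-\frac{H(S)}{\sin\theta}\Big)f^2\ge0
\end{equation}
for all $f$ with compact support in $U\cap\Sigma$. Here, $h$ denotes second fundamental forms, $H(S)$ is the mean curvature of $S$, which is positive if $D(S)$ is a ball, and $H(\partial\Sigma)$ is the mean curvature of $\partial\Sigma$ in $\Sigma$ with respect to the outward co-normal.

As $\theta\nearrow\pi$, the hypersurfaces $\Sigma$ and $S$ become tangent and the usual estimates for the capillary problem degenerate. M.~Eichmair and T.~Koerber \cite{EK} pose the problem of describing this limit. They expect that a description needs geometric hypotheses, and they give one for $n=2$ when $S$ is minimal with finite total curvature or closed with $H(S)>0$. Their key estimate assumes that $H(S)=O(\sin\theta)$ at the scale under consideration.

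We show that, for stable hypersurfaces, tangential limits can be taken on every support.
\begin{itemize}
\item[$\circ$] The curvature of $\Sigma$ stays bounded up to $\partial\Sigma$, whatever the size and sign of $H(S)$.
\item[$\circ$] Where $H(S)<0$, the limit is described by the obstacle problem. This produces stable minimal capillary hypersurfaces that neither shrink, diverge, nor collapse onto $S$.
\end{itemize}

\subsection*{Outline of the results}
Throughout, $2\le n\le5$. Replacing $E(\Sigma)$ by its complement exchanges $\theta$ and $\pi-\theta$, so that we only consider angles close to $\pi$. We write $u=\dist(\,\cdot\,,S)$.

\begin{thm}\label{A}
Given $\Lambda\ge1$, there are $\theta_0<\pi$ and $C>1$ with the following property. Let $S$ be a support that, in $B_2(0)$, has reach at least $1/\Lambda$ and satisfies $|\nabla^Sh(S)|+|\nabla^S\nabla^Sh(S)|\le\Lambda$. Let $\Sigma$ be a minimal capillary hypersurface with angle $\theta_0<\theta<\pi$ that is stable in $B_2(0)$. Then
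\begin{equation}\label{A1}
|h(\Sigma)|\le C\qquad\text{in }B_1(0)\cap\Sigma.
\end{equation}
Moreover, at all $x\in B_1(0)\cap\Sigma$ with $\dist_\Sigma(x,\partial\Sigma)\le1/C$,
\begin{equation}\label{A2}
|\nabla^\Sigma\nabla^\Sigma u|\le C\,m\qquad\text{where}\qquad m=\sin\theta+\sup_{B_2(0)\cap S}\big(|H(S)|+|\nabla^SH(S)|\big).
\end{equation}
\end{thm}

For $n=2$ and $m=O(\sin\theta)$, \eqref{A2} is the Hessian bound of \cite[\S5]{EK} for stable surfaces.

\begin{rema}\label{weak}
It is not enough to assume \eqref{stability} only for $f$ with $\int_{\partial\Sigma}f=0$. Indeed, let $S$ be a plane and $\Sigma$ the graphical piece of a catenoid that leaves $S$ at angle $\theta$ along a circle of radius $r$. The rotationally symmetric part of such an $f$ vanishes on $\partial\Sigma$, and the other Fourier modes are controlled by the Jacobi fields of horizontal translations. Thus $Q(f)\ge0$, while $|h(\Sigma)|=\sqrt2\,r^{-1}\sin\theta$ on $\partial\Sigma$. The estimate in \cite[\S5]{EK} is stated under this weaker hypothesis, so that such necks have to be excluded there. We do not use that estimate.
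\end{rema}

To take limits, we attach the dry part of the support and consider the Lipschitz hypersurface
$$M(\Sigma)=\Sigma\cup(S\setminus S(\Sigma)).$$

\begin{thm}\label{B}
Let $S$ be a closed support. There are $\theta_0<\pi$ and $C>1$ such that $|\Sigma|\le C$ for every compact stable minimal capillary hypersurface $\Sigma$ with angle $\theta_0<\theta<\pi$.

Let $\Sigma_k$ be such hypersurfaces with angles $\theta_k\nearrow\pi$. After passing to a subsequence, $M(\Sigma_k)$ converges, sheet by sheet in $W^{1,\infty}$, to a $C^{1,1}$ immersion $F:M\to\cl D(S)$ of a closed manifold. With $M_+=F^{-1}(D(S))$, the following hold.
\begin{itemize}
\item[$\circ$] $F$ is smooth, minimal, and stable on $M_+$.
\item[$\circ$] $H(S)\le0$ on $F(\partial M_+)$. Near every point of $F^{-1}(\{H(S)<0\})$, $F$ is a graphical solution of the obstacle problem for area with obstacle $S$.
\item[$\circ$] $\Sigma_k$ converges in the Hausdorff distance to the union of $F(\cl M_+)$ and a subset of $\{H(S)=0\}$.
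\end{itemize}
\end{thm}

For the converse, let $\Sigma_0$ be compact and connected and satisfy the definition of a minimal capillary hypersurface with $\theta=\pi$. We call $\Sigma_0$ a nondegenerate tangent hypersurface if $H(S)<0$ on $\partial\Sigma_0$ and if the first Dirichlet eigenvalue of $-\Delta^{\Sigma_0}-|h(\Sigma_0)|^2$ is positive.

\begin{thm}\label{C}
Let $\Sigma_0$ be a nondegenerate tangent hypersurface. There are $\delta>0$, $\theta_0<\pi$, and compact minimal capillary hypersurfaces $\Sigma(\theta)$ with angle $\theta_0<\theta<\pi$ such that the following hold.
\begin{itemize}
\item[$\circ$] Each $\Sigma(\theta)$ is strictly stable. Together, they form a smooth foliation that converges to $\Sigma_0$ from inside $E(\Sigma_0)$ as $\theta\nearrow\pi$.
\item[$\circ$] $\partial\Sigma(\theta)$ is the normal graph in $S$ over $\partial\Sigma_0$ of $|H(S)|^{-1}\sin\theta+O(\sin^2\theta)$.
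\item[$\circ$] $\Sigma(\theta)$ is the only stable minimal capillary hypersurface with angle $\theta$ in the $\delta$-neighborhood of $\Sigma_0$.
\end{itemize}
\end{thm}

\begin{rema}
The unit disk in $\R^n\times\{0\}$ is a nondegenerate tangent hypersurface for a closed support that forms a crater below the disk, with rim $\{(y,-(|y|-1)^2):||y|-1|<1/2\}$. The conclusion of \cite[Theorem 6]{EK}, that all such surfaces are small disks, thus fails if $H(S)$ may change sign.
\end{rema}

These results fall short of a full classification. We prove existence and uniqueness only when the limiting free boundary is smooth and the limit is strictly stable. We do not show that this situation is generic, and we do not describe the part of the limit in $\{H(S)=0\}$.

\subsection*{Outline of related results}
At a fixed angle, curvature estimates for stable capillary surfaces are due to H.~Hong and A.~Saturnino \cite{HS} and to C.~Li, X.~Zhou, and J.~Zhu \cite{LZZ}. G.~Wang and X.~Zhang \cite{WZ} obtain such estimates in a half-space for $n\le4$ under an area bound. In these works, the constants depend on the angle.

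O.~Chodosh, N.~Edelen, and C.~Li \cite{CEL} study minimizers of \eqref{energy} in a half-space as the angle degenerates and identify the one-phase Bernoulli problem \cite{AC} as the limit. In \cite{EK}, this analysis is extended to stable surfaces on curved supports. The limits found there solve the Bernoulli problem if $H(S)=0$ and Serrin's problem if $H(S)>0$. For the classical obstacle problem and for perturbations of its smooth free boundaries, see \cite{Caffarelli,Schaeffer}.

The range of dimensions comes from the Bernstein theorems recalled in Appendix \ref{known}. For $n\ge3$, some of these are recent preprints. In particular, the case $n=5$ uses the classification of stable solutions of the Bernoulli problem by Z.~Long and J.~Zhou \cite{LongZhou}, which builds on \cite{FRS,OpenAI}.

\subsection*{Outline of the arguments}
\textbf{Step 1.} A blowup argument in the spirit of \cite{CEL,EK} gives \eqref{A2} within distance comparable to $m^{-1}\sin\theta$ of $\partial\Sigma$. This layer shrinks to $\partial\Sigma$ unless $H(S)=O(\sin\theta)$.

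\textbf{Step 2.} At distance $d$ from $\partial\Sigma$, a barrier on an intrinsic ball shows that $u\le C(d\sin\theta+m\,d^2)$. This combines the classical arguments for linear growth in the Bernoulli problem and for quadratic growth in the obstacle problem. The second term dominates exactly outside the layer from Step 1, and Theorem \ref{A} follows.

\textbf{Step 3.} Only the sheet of $M(\Sigma)$ closest to $S$ can touch $S$. Consequently, the set where the area is unbounded obeys the maximum principle and is empty; cp.~B.~White \cite{White}. This leads to Theorem \ref{B}.

\textbf{Step 4.} Moving $\partial\Sigma_0$ into the wetted region gives a minimal foliation with almost constant contact angles. We minimize \eqref{energy} between two of its leaves. Theorem \ref{A} shows that the stable solutions in this region are strictly stable, and Theorem \ref{C} follows by continuation in the angle.

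\section{Growth away from the boundary}

Recall from Appendix \ref{distance} the equations satisfied by $u$. In this section, $S$ and $m$ are as in Theorem \ref{A} and $\Sigma$ is a minimal capillary hypersurface with angle $\theta>\pi/2$. We denote intrinsic balls by $B^\Sigma_r(x)$. Note that $m$ is bounded in terms of $\Lambda$.

\begin{lem}\label{growth}
Given $K\ge1$, there are $\varepsilon>0$ and $C>1$ depending only on $K$ and $\Lambda$ with the following property. Let $x\in B_{3/2}(0)\cap\Sigma$ and $d=\dist_\Sigma(x,\partial\Sigma)$. Assume that $0<d<\varepsilon$, that $\sin\theta<\varepsilon$, and that $|h(\Sigma)|\le K/d$ in $B^\Sigma_d(x)$. Then
$$|\nabla^\Sigma\nabla^\Sigma u|(x)\le C\Big(\frac{\sin\theta}d+m\Big)\qquad\text{and}\qquad|h(\Sigma)|(x)\le C\Big(\frac{\sin\theta}d+1\Big).$$
\end{lem}
\begin{proof}
Since $u\le2\,d$ in $B_d^\Sigma(x)$, \eqref{u equation} holds there. Let $\mathcal L=\Delta^\Sigma+X\cdot\nabla^\Sigma-|w|$. As $u\ge0$, we have $\mathcal Lu\le m$.

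Let $r=\dist_\Sigma(x,\,\cdot\,)$ and $A=\{d/2<r<d\}$. By the Gauss equation and Laplacian comparison, $\Delta^\Sigma r\le C/d$ in $A$ in the sense of distributions. Thus, for a sufficiently large $a$ depending on $K$ and $\Lambda$, the function $\zeta=e^{-a\,r/d}-e^{-a}$ satisfies $\mathcal L\zeta\ge e^{-a}d^{-2}$ in $A$.

Let $t$ be the infimum of $u$ in $B^\Sigma_{d/2}(x)$. If $t\ge e^a\,m\,d^2$, the maximum principle gives $u\ge t\,\zeta$ in $A$. Both functions vanish at the endpoint of a shortest geodesic from $x$ to $\partial\Sigma$. Comparing their derivatives there, we find $\sin\theta\ge a\,e^{-a}\,t/d$. In either case, $t\le C(d\sin\theta+m\,d^2)$.

By the curvature bound, every point of $B^\Sigma_{d/2}(x)$ is the center of a graph with bounded gradient and radius comparable to $d$. Applying the Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} along a chain of such graphs, we obtain
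\begin{equation}\label{u growth}
u\le C(d\sin\theta+m\,d^2)\qquad\text{in }B^\Sigma_{d/2}(x).
\end{equation}
By \eqref{u hessian}, $|\nabla^\Sigma\nabla^\Sigma u|\le C/d$. By interpolation with \eqref{u growth}, $|\nabla^\Sigma u|\le C\sqrt\varepsilon$ in $B^\Sigma_{d/4}(x)$. For small $\varepsilon$, it follows that, near $x$, $\Sigma$ is a normal graph over a ball in $S$ of radius comparable to $d$. The first assertion follows from \eqref{u growth}, the Schauder estimates for \eqref{graph equation}, and \eqref{two hessians}. The second follows from the first and \eqref{u hessian}.
\end{proof}

\section{Blowup limits at the boundary}\label{blowup section}

In this section, we consider supports $S_k$, minimal capillary hypersurfaces $\Sigma_k$ with angles $\theta_k\nearrow\pi$ and $0\in\partial\Sigma_k$, and radii $R_k\to\infty$. We write $u_k=\dist(\,\cdot\,,S_k)$ and $\Pi_k$ for the nearest point projection. We assume that, for some $L\in\R$ and $s_0>0$, the following hold.
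\begin{itemize}
\item[$\circ$] $S_k$ converges to $\R^n\times\{0\}$. Locally uniformly, its reach tends to infinity and $h(S_k)$ tends to zero with two derivatives.
\item[$\circ$] $H(S_k)/\sin\theta_k\to L$ in $C^1_{loc}$.
\item[$\circ$] $\Sigma_k$ is stable in $B_{R_k}(0)$.
\item[$\circ$] $|\nabla^{\Sigma_k}\nabla^{\Sigma_k}u_k|\le s_0^{-1}\sin\theta_k$ in $B^{\Sigma_k}_{s_0}(q)$ for every $q\in B_{R_k}(0)\cap\partial\Sigma_k$.
\end{itemize}
We refer to the union of the balls in the last item as the collar. Integrating from the boundary, we see that $u_k+|\nabla^{\Sigma_k}u_k|=O(\sin\theta_k)$ and $\nu(\Sigma_k)\cdot Du_k=1+o(1)$ in the collar.

\begin{lem}\label{propagation}
Let $R>1$ and $x_k\in B_R(0)\cap\Sigma_k$ with $u_k(x_k)=O(\sin\theta_k)$. Then
$$u_k+|\nabla^{\Sigma_k}u_k|+|\nabla^{\Sigma_k}\nabla^{\Sigma_k}u_k|=O(\sin\theta_k)\qquad\text{in }B_R^{\Sigma_k}(x_k).$$
In particular, $\nu(\Sigma_k)\cdot Du_k$ is close to $1$ in all of this ball or close to $-1$ in all of this ball.
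\end{lem}
\begin{proof}
The estimate holds in the collar. By Lemma \ref{interior}, each point outside the collar is the center of a graph of uniform size. The Harnack inequality for \eqref{u equation}, applied along a path from $x_k$, gives the bound for $u_k$. The derivatives are estimated as at the end of the proof of Lemma \ref{growth}.
\end{proof}

The next lemma plays the role of the lifting argument in \cite[\S2]{EK}.

\begin{lem}\label{injective}
Let $R>1$. For all large $k$, $\Pi_k$ is injective on $B_R^{\Sigma_k}(0)$.
\end{lem}
\begin{proof}
By Lemma \ref{propagation}, $\nu(\Sigma_k)\cdot Du_k>0$ in $B_R^{\Sigma_k}(0)$. Suppose that, along a subsequence, the segment from some $x_k$ in this ball to $\Pi_k(x_k)$ meets $\Sigma_k$ again. Let $y_k$ be the first such point. Between $x_k$ and $y_k$, the segment lies in $E(\Sigma_k)$. Thus $\nu(\Sigma_k)\cdot Du_k\le0$ at $y_k$.

Since $u_k(y_k)=O(\sin\theta_k)$, Lemma \ref{propagation} shows that $\nu(\Sigma_k)\cdot Du_k$ is close to $-1$ in $B^{\Sigma_k}_{10R}(y_k)$. This ball is therefore disjoint from $\partial\Sigma_k$. By path lifting, it contains the normal graph through $y_k$ of a positive function on $B_{2R}(0)\cap S_k$. The point $x_k$ lies above this graph and $0$ lies below it. A path from $x_k$ to $0$ in $B_R^{\Sigma_k}(0)$ must meet the graph. At the point of intersection, $\nu(\Sigma_k)\cdot Du_k$ is both positive and negative, a contradiction.
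\end{proof}

\begin{lem}\label{limit}
After passing to a subsequence, $(\Sigma_k,0,u_k/\sin\theta_k)$ converges in the pointed sense, in $C^2$ up to the boundary, to $(G,0,v)$. Here, $G$ is a complete connected flat manifold with smooth boundary, there is a proper local isometry $\iota:G\to\R^n$ that is injective on $G\setminus\partial G$, and
\begin{equation}\label{limit equation}
v>0\quad\text{and}\quad-\Delta v=L\quad\text{in }G\setminus\partial G,\qquad v=0\quad\text{and}\quad|\nabla v|=1\quad\text{on }\partial G.
\end{equation}
Moreover, for all Lipschitz functions $f$ with compact support,
\begin{equation}\label{limit stability}
\int_G|\nabla f|^2\ge\int_{\partial G}(L-H(\partial G))\,f^2.
\end{equation}
\end{lem}
\begin{proof}
By Lemmas \ref{propagation} and \ref{injective}, $B^{\Sigma_k}_R(0)$ is the normal graph of a function $\sin(\theta_k)\,v_k$, where $v_k$ is bounded in $C^2$. On the boundary, $|\nabla^{S_k}v_k|=-1/\cos\theta_k$. By the Hessian bound in the collar, $v_k$ and $n-1$ tangential coordinates form a half-ball chart of uniform size at each boundary point. By \eqref{graph equation} and Lemma \ref{hodograph}, $v_k$ and the boundary are locally bounded in $C^{2,\alpha}$. This gives the convergence, \eqref{limit equation}, and, by \eqref{stability}, \eqref{limit stability}. The limit is smooth by \cite{KN}.

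The map $\iota$ is the limit of the injective local diffeomorphisms $\Pi_k$ and hence injective in the interior. The unit balls of $G$ have volume bounded from below. The preimage of a bounded set thus contains only boundedly many disjoint unit balls, so that $\iota$ is proper.
\end{proof}

\begin{prop}\label{rigidity}
There holds $L\le0$. If $L=0$, then $\nabla^2v=0$.
\end{prop}
\begin{proof}
Let $\mu=-\nabla v$ be the outward co-normal of $\partial G$. By \eqref{limit equation},
\begin{equation}\label{boundary identity}
\nabla^2v(\nabla v,\mu)=L-H(\partial G)\qquad\text{on }\partial G.
\end{equation}
Given $x\in G\setminus\partial G$, let $d=\dist_G(x,\partial G)$ and let $z\in\partial G$ be a nearest point. Note that $B_d(x)\subset G$ is a Euclidean ball.

Suppose that $L>0$. Comparing $v$ with $L\,(d^2-|\cdot-x|^2)/(2n)$ at $z$, we obtain $d\le n/L$. By the bound in the collar, the Harnack inequality, and interior estimates, $\nabla v$ and $\nabla^2v$ are bounded on $G$. By \eqref{limit stability}, \eqref{boundary identity}, and the divergence theorem,
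$$\int_G|\nabla f|^2\ge\int_G\big(f^2\,|\nabla^2v|^2+2\,f\,\nabla^2v(\nabla v,\nabla f)\big)\ge\frac{L^2}{2n}\int_Gf^2-C\int_G|\nabla f|^2.$$
By approximation, we may take $f=e^{-\varepsilon|\iota|}$. For small $\varepsilon>0$, this is a contradiction.

Assume that $L=0$. We first recall why $|\nabla v|\le1$. By the Poisson formula and Fatou's lemma,
\begin{equation}\label{poisson}
1=|\nabla v(z)|\ge\frac2{|\mathbb S^{n-1}|}\int_{\partial B_d(x)}\frac{v(\xi)}{|\xi-z|^n}\,d\xi.
\end{equation}
Thus $v(x)\le2^{n-1}d$. By the gradient estimate for positive harmonic functions, $A=\sup|\nabla v|$ is finite. Choose interior points where $|\nabla v|\to A$ and rescale the corresponding balls to the unit ball. A subsequence of the rescaled functions converges uniformly to a harmonic function whose gradient attains its maximal length $A$ at the origin. The limit is affine and nonnegative and vanishes at a point $z$ of the unit sphere. It therefore equals $A\,(1-z\cdot\xi)$. For this function, the right side of \eqref{poisson} is $A$. By Fatou's lemma, $A\le1$.

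Suppose that $\nabla^2v$ does not vanish identically. Since $\Delta|\nabla v|^2=2\,|\nabla^2v|^2$, the Hopf lemma and \eqref{boundary identity} give $H(\partial G)<0$. Assume that $\iota$ identifies two distinct points. As $\iota$ is injective in the interior, both lie in $\partial G$ and have opposite co-normals. Near these points, $G$ is mapped to the regions above and below the graphs of functions $w_+\ge w_-$ that touch at a common critical point. There, $H(\partial G)<0$ gives $\Delta(w_+-w_-)<0$, which is impossible at a minimum.

Thus $\iota$ is a proper embedding and $v$ is a classical stable solution of the Bernoulli problem in $\R^n$. By Lemma \ref{bernoulli}, $\nabla^2v=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{A}}

In this section, $S$, $\Sigma$, and $m$ are as in Theorem \ref{A}. Given $p\in B_{15/8}(0)\cap\partial\Sigma$, let $s(p)$ be the largest $s\in(0,1/(16\Lambda)]$ such that
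$$|\nabla^\Sigma\nabla^\Sigma u|\le\frac{\sin\theta}s\qquad\text{in }B^\Sigma_s(p).$$
For each $\Sigma$, the function $s$ has a positive lower bound.

\begin{lem}\label{layer}
There are $\theta_0<\pi$ and $c>0$ depending only on $\Lambda$ such that, if $\theta>\theta_0$, then $s(p)\ge c\,m^{-1}\sin\theta$ for all $p\in B_{7/4}(0)\cap\partial\Sigma$.
\end{lem}
\begin{proof}
Suppose not. There are $S_k$, $\Sigma_k$, and $p_k$ with $\theta_k\nearrow\pi$ and $s(p_k)\,m_k=o(\sin\theta_k)$. In particular, $R_k=s(p_k)^{-1/2}\to\infty$. Keeping $R_k$ fixed, we replace $p_k$ by a point $q\in\partial\Sigma_k$ whenever $|q-p_k|<R_k\,s(p_k)$ and $s(q)<s(p_k)/2$. This process terminates and moves $p_k$ by at most $2/R_k$. We may thus assume that there is no such point $q$.

We translate $p_k$ to the origin, rescale by $1/s(p_k)$, and rotate. The assumptions of Section \ref{blowup section} hold with $L=0$ and $s_0=1/2$. By Lemma \ref{limit} and Proposition \ref{rigidity}, $|\nabla^{\Sigma_k}\nabla^{\Sigma_k}u_k|=o(\sin\theta_k)$ in $B_2^{\Sigma_k}(0)$. This contradicts the maximality of $s(p_k)$.
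\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{layer} and \eqref{u hessian},
\begin{equation}\label{in layer}
|\nabla^\Sigma\nabla^\Sigma u|\le C\,m\qquad\text{and}\qquad|h(\Sigma)|\le C
\end{equation}
at all points of $B_{3/2}(0)\cap\Sigma$ whose intrinsic distance from $\partial\Sigma$ is less than $c\,m^{-1}\sin\theta$.

We claim that $(3/2-|x|)\,|h(\Sigma)|(x)$ is bounded from above for $\theta$ close to $\pi$. If not, there are $S_k$ and $\Sigma_k$ with $\theta_k\nearrow\pi$ for which the maximum of this quantity diverges. Let $x_k$ be a maximum point, $N_k=|h(\Sigma_k)|(x_k)$, and $d_k=\dist_{\Sigma_k}(x_k,\partial\Sigma_k)$. By \eqref{in layer}, $d_k\ge c\,m_k^{-1}\sin\theta_k$. By Lemma \ref{interior}, $d_k\le C_0/N_k$. By the choice of $x_k$,
$$|h(\Sigma_k)|\le2\,N_k\le\frac{2\,C_0}{d_k}\qquad\text{in }B^{\Sigma_k}_{d_k}(x_k)$$
for large $k$. Lemma \ref{growth} gives $N_k\le C(d_k^{-1}\sin\theta_k+1)\le C$, a contradiction.

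Thus $|h(\Sigma)|\le C$ in $B_{5/4}(0)$, which proves \eqref{A1}. We may now apply Lemma \ref{growth} with $K=1$ at every $x\in B_1(0)\cap\Sigma$ whose distance $d$ from $\partial\Sigma$ is sufficiently small. This gives \eqref{A2} if $d\ge c\,m^{-1}\sin\theta$. For smaller $d$, \eqref{A2} is part of \eqref{in layer}.
\end{proof}

\section{Proof of Theorem \ref{B}}

In this section, $S$ is a closed support and $\Sigma_k$ are compact stable minimal capillary hypersurfaces with $\theta_k\nearrow\pi$. They lie in the convex hull of $S$. Let $M_k=M(\Sigma_k)$. Near $\partial\Sigma_k$, this is a Lipschitz graph over $S$ with small slope. We orient $M_k$ by the normal $\nu_k$ that equals $\nu(\Sigma_k)$ on $\Sigma_k$ and $-\nu(S)$ elsewhere.

\begin{lem}\label{sheets}
There is $r_0>0$ such that, for large $k$, every $x\in M_k$ has a neighborhood in $M_k$ that is the graph of a function $w$ on the ball of radius $r_0$ in $\nu_k(x)^\perp$ with
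\begin{equation}\label{almost C11}
|\nabla w|\le\frac1{10}\qquad\text{and}\qquad|\nabla w(a)-\nabla w(b)|\le C\,(|a-b|+\sin\theta_k)
\end{equation}
almost everywhere.
\end{lem}
\begin{proof}
By Theorem \ref{A}, $\nu_k$ is uniformly Lipschitz along paths in $\Sigma_k$. On $M_k\cap S$, it differs from $-\nu(S)$ by $O(\sin\theta_k)$. Considering the first and last times at which a path in $M_k$ of length $\ell$ meets $S$, we see that $\nu_k$ changes by at most $C(\ell+\sin\theta_k)$ along the path. The assertion follows by path lifting.
\end{proof}

We call the graphs in Lemma \ref{sheets} sheets.

\begin{lem}\label{area}
There holds $|M_k|=O(1)$.
\end{lem}
\begin{proof}
Suppose not. Then the compact set
$$Z=\Big\{x\in\R^{n+1}:\limsup_{k\to\infty}|B_r(x)\cap M_k|=\infty\text{ for all }r>0\Big\}$$
is nonempty. Let $x\in Z$. Along a subsequence, an unbounded number of distinct sheets of $M_k$ pass within distance $o(1)$ of $x$. Since $M_k$ is embedded, \eqref{almost C11} shows that their tangent planes near $x$ differ by $o(1)$. They are thus strictly ordered graphs over a common ball of fixed radius.

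If $x\notin S$, all of these graphs are minimal once the ball is small enough. If $x\in S$, they are almost tangent to $S$ because they lie in $\cl D(S)$. In this case, $S$ is a graph below them, so that all but the lowest are disjoint from $S$ and hence minimal.

By the Harnack inequality for differences of minimal graphs, a subsequence of these graphs converges to a single minimal graph through $x$, with unbounded multiplicity. This graph is contained in $Z$. This is impossible if $x$ maximizes $|x|$ in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The area bound follows from Lemma \ref{area}, arguing by contradiction. By Lemmas \ref{sheets} and \ref{area}, $M_k$ is covered by a bounded number of sheets. By \eqref{almost C11}, we may pass to a subsequence such that each of them converges in $W^{1,\infty}$ to a $C^{1,1}$ graph. As in \cite{Langer}, the limits patch together to an immersion $F:M\to\cl D(S)$ of a closed manifold. On compact subsets of $M_+$, the approximating sheets are minimal and converge smoothly. This gives the first item.

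Near a point of $F^{-1}(S)$, $F$ is the normal graph of a $C^{1,1}$ function $\bar u\ge0$. The first and second derivatives of $\bar u$ vanish almost everywhere on $\{\bar u=0\}$. With $\mathcal M$ as in \eqref{graph equation}, it follows that
\begin{equation}\label{obstacle}
\mathcal M(\bar u)=H(S)\,\chi_{\{\bar u=0\}}
\end{equation}
almost everywhere. Where $H(S)<0$, we obtain the obstacle problem $\min\{\bar u,-\mathcal M(\bar u)\}=0$. Where $H(S)>0$, \eqref{graph equation} and \eqref{obstacle} show that $\bar u$ is a supersolution of a homogeneous linear equation. By the strong maximum principle, $\bar u$ then vanishes near each of its zeros. This gives the second item.

Passing to a further subsequence, $\Sigma_k$ has a Hausdorff limit, which contains $F(\cl M_+)$. Let $y$ be any other point of this limit. Then $y\in S$. There are sheets of $M_k$ that contain points of $\Sigma_k\setminus\partial\Sigma_k$ tending to $y$ and that, near $y$, are normal graphs of functions $\bar u_k$ with $\bar u_k\to0$ in $W^{1,\infty}$. Let $y_k\to y$ be such that $\bar u_k(y_k)>0$.

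Suppose that $H(S)(y)<0$. By \eqref{graph equation}, there are $c,\,r>0$ such that $\bar u_k-c\dist_S(y_k,\,\cdot\,)^2$ has no positive local maximum in $B^S_r(y_k)$. Thus $\bar u_k\ge c\,r^2$ at some point of $\partial B^S_r(y_k)$, a contradiction.

Suppose that $H(S)(y)>0$. Since $S$ is not minimal near $y$, there are $p_k\in\partial\Sigma_k$ with $p_k\to y$. We rescale about $p_k$ by $1/\sin\theta_k$. By Theorem \ref{A}, the assumptions of Section \ref{blowup section} hold with $L=H(S)(y)$. This contradicts Proposition \ref{rigidity}.

It follows that $H(S)(y)=0$. This completes the proof of Theorem \ref{B}.
\end{proof}

\section{Barriers near a tangent hypersurface}

In this section, $\Sigma_0$ is a nondegenerate tangent hypersurface. Let $E_0=E(\Sigma_0)$, $\Gamma=\partial\Sigma_0$, and $g=-H(S)|_\Gamma>0$. We use the wetting angle $\gamma=\pi-\theta$ in place of $\theta$.

Let $\sigma$ be the signed distance from $\Gamma$ in $S$, positive in $S(\Sigma_0)$. By \eqref{graph equation}, near $\Gamma$, $\Sigma_0$ is the normal graph over $\{\sigma\ge0\}$ of a function
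\begin{equation}\label{cusp}
\bar u_0=\tfrac12\,g\,\sigma^2+O(\sigma^3).
\end{equation}
We extend $\bar u_0$ smoothly to $\{\sigma<0\}$ and subtract $|\sigma|^5$ there. This gives a slightly larger $C^4$ hypersurface $\Sigma'\supset\Sigma_0$ in $\cl D(S)$ with $\Sigma'\cap S=\Gamma$ and $H(\Sigma')\ge0$. If the extension is small, there is a function $\phi\ge1$ on $\Sigma'$ with $-\Delta^{\Sigma'}\phi-|h(\Sigma')|^2\phi\ge c>0$.

\begin{lem}\label{foliation}
There is a smooth family of minimal hypersurfaces $T_\tau$, $0\le\tau\le\tau_0$, with $T_0=\Sigma_0$ and $\partial T_\tau=\{\sigma=\tau/g\}$. Those with $\tau>0$ foliate the region between $\Sigma_0$ and $T_{\tau_0}$ and bound decreasing sets $E_\tau\subset E_0$. The wetting angle $\gamma_\tau$ of $T_\tau$, a function on $\partial T_\tau$, satisfies $\gamma_\tau=\tau+O(\tau^2)$.
\end{lem}
\begin{proof}
The family exists by the implicit function theorem for the Dirichlet problem. By \eqref{cusp}, $T_\tau$ is a normal graph over a subdomain of $\Sigma_0$ whose boundary values are $O(\tau^2)$ in $C^{2,\alpha}$. Hence the graph function is $O(\tau^2)$ in $C^{2,\alpha}$. By \eqref{cusp} again, $\gamma_\tau=\tau+O(\tau^2)$ and $T_\tau\cap S=\partial T_\tau$. For $\tau>0$, the normal speed of the family is a Jacobi field with boundary values $-g^{-1}\sin\gamma_\tau\,(1+O(\tau))<0$. As the first Dirichlet eigenvalue of $T_\tau$ is positive, the normal speed is negative everywhere.
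\end{proof}

Fix $C_1$ large and let $\tau_\pm=\gamma\pm C_1\gamma^2$. For small $\gamma$, we have $\gamma_\tau<\gamma$ if $\tau\le\tau_-$ and $\gamma_\tau>\gamma$ if $\tau\ge\tau_+$. We say that a minimal capillary hypersurface $\Sigma$ with wetting angle $\gamma$ is trapped if
$$E_{\tau_+}\subset E(\Sigma)\subset E_{\tau_-}.$$

\begin{lem}\label{comparison}
Let $\Sigma$ be a minimal capillary hypersurface with small wetting angle $\gamma$ that is disjoint from $\Sigma_0\cup T_{\tau_0}$ and satisfies $E_{\tau_0}\subset E(\Sigma)\subset E_0$. Then $\Sigma$ is trapped.
\end{lem}
\begin{proof}
Let $\tau$ be least such that $T_\tau$ meets $\Sigma$. Then $E(\Sigma)\subset E_\tau$. By the strong maximum principle, there is a point of contact on $S$. There, $\gamma\le\gamma_\tau$, so that $\tau>\tau_-$. In the same way, the largest such $\tau$ is less than $\tau_+$.
\end{proof}

\begin{lem}\label{near}
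Let $\Sigma_k$ be stable minimal capillary hypersurfaces with $\gamma_k\to0$ that lie within distance $o(1)$ of $\Sigma_0$. Fix $\tau\in(0,\tau_0]$. For large $k$, $\Sigma_k$ is a normal graph over a part of $\Sigma'$ with gradient $o(1)$. It is disjoint from $\Sigma_0\cup T_\tau$, and $E_\tau\subset E(\Sigma_k)\subset E_0$.
\end{lem}
\begin{proof}
By Theorem \ref{A}, $h(\Sigma_k)=O(1)$. Since $\partial\Sigma_k$ approaches $\Gamma$, $\nu(\Sigma_k)$ is close to $\nu(\Sigma')$ at points intrinsically close to $\partial\Sigma_k$. At points whose distance from $\partial\Sigma_k$ is bounded below, the curvature bound shows that the tangent planes converge to those of $\Sigma_0$. As every component of $\Sigma_k$ has boundary, $\nu(\Sigma_k)=\nu(\Sigma')+o(1)$ everywhere. A normal segment of $\Sigma'$, traversed in the direction of $\nu(\Sigma')$, can thus cross $\Sigma_k$ only to leave $E(\Sigma_k)$. It follows that $\Sigma_k$ is a graph with $E(\Sigma_k)$ below it.

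For small $t>0$, the normal graph of $t\,\phi$ over $\Sigma'$ has positive mean curvature and is disjoint from $S$. It cannot be touched by $\Sigma_k$ from below. Thus $\Sigma_k$ lies weakly below $\Sigma'$. A point of contact in $\Gamma$ would force $\Sigma_k$ to be tangent to $S$. By the strong maximum principle, so would any other point of contact. Hence $\Sigma_k$ lies strictly below $\Sigma'$.

By \eqref{u equation}, $u$ has no positive local maximum on $\Sigma_k$ in a fixed neighborhood of $\Gamma$. No component of $\Sigma_k$ is therefore contained in this neighborhood. In particular, none lies between $\Sigma'\setminus\Sigma_0$ and $S$, so that $\Sigma_k\subset\cl E_0$. The sets $E_\tau$ and $D(S)\setminus E_0$ are connected and, for large $k$, disjoint from $\Sigma_k$. The normal segment through a point of $\Sigma_k$ away from $\Gamma$ shows that the first lies in $E(\Sigma_k)$ and that the second lies in its complement.
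\end{proof}

\begin{lem}\label{strict}
If $\gamma>0$ is sufficiently small, then every stable trapped $\Sigma$ is strictly stable, and $\partial\Sigma$ is a graph over $\Gamma$.
\end{lem}
\begin{proof}
Consider a sequence $\Sigma_k$ of such hypersurfaces with $\gamma_k\to0$. Note that $\partial\Sigma_k$ lies within distance $O(\gamma_k^2)$ of $\partial T_{\gamma_k}$. Rescale by $1/\gamma_k$ about any point of $\partial\Sigma_k$. By Theorem \ref{A} and Lemma \ref{limit}, the boundary through this point converges in $C^2$, and the limit is contained in a hyperplane of $\R^n$. Its wetted side is that of increasing $\sigma$. It follows that $\partial\Sigma_k$ is a graph over $\Gamma$ that tends to zero in $C^1$, and that $\gamma_k\,H(\partial\Sigma_k)\to0$ uniformly. Since $H(S)<0$ on $\Gamma$, there is $c>0$ such that
$$Q(f)\ge\int_{\Sigma_k}\big(|\nabla^{\Sigma_k}f|^2-|h(\Sigma_k)|^2f^2\big)+\frac c{\gamma_k}\int_{\partial\Sigma_k}f^2.$$
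By Lemma \ref{near}, we may identify $\Sigma_k$ with $\Sigma_0$ by maps whose bi-Lipschitz constants tend to $1$. Moreover, $|h(\Sigma_k)|$ is bounded and converges to $|h(\Sigma_0)|$ in the interior.

Suppose that there are $f_k$ of unit $L^2$-norm with $Q(f_k)\le0$. They are bounded in $W^{1,2}$ and their traces tend to zero. A weak limit shows that the first Dirichlet eigenvalue of $\Sigma_0$ is not positive, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{C}}

We keep the notation of the previous section.

\begin{lem}\label{existence}
For every small $\gamma>0$, there is a stable trapped minimal capillary hypersurface.
\end{lem}
\begin{proof}
We minimize \eqref{energy}, denoted by $J$, among sets $E$ of locally finite perimeter with $E_{2\gamma}\subset E\subset E_{\gamma/2}$. The energy is computed in a large ball. The unit normal field $\xi$ of the foliation from Lemma \ref{foliation} is divergence free and satisfies $\xi\cdot\nu(S)=-\cos\gamma_\tau$ on $S$. Applying the divergence theorem in $E\setminus E_{\tau_-}$, we obtain
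$$J(E)-J(E\cap E_{\tau_-})\ge\int_{S\cap\partial^*(E\setminus E_{\tau_-})}(\cos\gamma_\tau-\cos\gamma)\ge0.$$
Likewise, $J(E)\ge J(E\cup E_{\tau_+})$. There is thus a minimizer with $E_{\tau_+}\subset E\subset E_{\tau_-}$. Its boundary in $D(S)$ has positive distance from $T_{\gamma/2}\cup T_{2\gamma}$, so that the constraint is inactive. By Lemma \ref{minimizers}, this boundary is a smooth minimal capillary hypersurface. It is stable because it minimizes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Fix a small $\gamma_0>0$ and a hypersurface as in Lemma \ref{existence} with wetting angle $\gamma_0$. By Lemma \ref{strict} and the implicit function theorem, it belongs to a smooth family of strictly stable minimal capillary hypersurfaces parametrized by $\gamma$. Differentiating the equations, we see that the normal speed $f$ of this family is a Jacobi field with
$$\partial_\mu f+\Big(H(\partial\Sigma)-\frac{H(S)}{\sin\gamma}\Big)f=-1\qquad\text{on }\partial\Sigma,$$
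where $\mu$ is the outward co-normal. By strict stability and the maximum principle, $f<0$.

We continue the family as $\gamma$ decreases. By Lemma \ref{comparison}, its members remain trapped. By Theorem \ref{A} and Lemmas \ref{near} and \ref{strict}, they are graphs with graphical boundary and bounded curvature. If $\gamma$ tends to a positive limit, elliptic regularity shows that they converge smoothly to a stable trapped hypersurface. By Lemma \ref{strict}, the family continues past this limit.

We obtain a family $\Sigma(\theta)$, $\pi-\gamma_0\le\theta<\pi$, that foliates the region between $\Sigma(\pi-\gamma_0)$ and $\Sigma_0$. As its members are trapped, the first two items follow.

Suppose that the third item fails for all $\delta$ and $\theta_0$. There are $\Sigma_k\ne\Sigma(\theta_k)$ as in Lemma \ref{near}. By that lemma, for large $k$, $\Sigma_k$ lies in the foliated region and $E(\Sigma(\pi-\gamma_0))\subset E(\Sigma_k)\subset E_0$. Let $\theta_k^-\le\theta_k^+$ be the least and the largest angle of a leaf that meets $\Sigma_k$. Comparing angles as in the proof of Lemma \ref{comparison}, we find $\theta_k^+\le\theta_k\le\theta_k^-$. Thus $\Sigma_k=\Sigma(\theta_k)$, a contradiction.

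This completes the proof of Theorem \ref{C}.
\end{proof}

\appendix

\section{The distance to the support}\label{distance}

Let $S$ be as in Theorem \ref{A} and $\Pi$ the nearest point projection. We work where $u<1/(4\Lambda)$. Let $\Sigma$ be a minimal capillary hypersurface. Note that $|\nabla^\Sigma u|=\sin\theta$ on $\partial\Sigma$, that $(\nu(\Sigma)\cdot Du)^2=1-|\nabla^\Sigma u|^2$, and that
\begin{equation}\label{u hessian}
\nabla^\Sigma\nabla^\Sigma u=D^2u|_{T\Sigma}-(\nu(\Sigma)\cdot Du)\,h(\Sigma).
\end{equation}
We have $\Delta u=-H(S)\circ\Pi+O(u)$. Since $D^2u(Du,\,\cdot\,)=0$, we also have $D^2u(\nu(\Sigma),\nu(\Sigma))=O(|\nabla^\Sigma u|^2)$. Taking the trace of \eqref{u hessian}, we obtain, as in \cite[Appendix C]{EK},
\begin{equation}\label{u equation}
\Delta^\Sigma u+X\cdot\nabla^\Sigma u+w\,u=-H(S)\circ\Pi,
\end{equation}
where $X$ and $w$ are bounded in terms of $\Lambda$.

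The normal graph $\{y-\bar u(y)\,\nu(S)(y)\}$ of a function $\bar u$ on $S$ is minimal if and only if $\mathcal M(\bar u)=0$, where $\mathcal M(\bar u)$ is its mean curvature, normalized so that $\mathcal M(0)=H(S)$. By Taylor's theorem,
\begin{equation}\label{graph equation}
\mathcal M(\bar u)=a^{ij}\,\nabla^S_i\nabla^S_j\bar u+b^i\,\nabla^S_i\bar u+b\,\bar u+H(S).
\end{equation}
For $|\nabla^S\bar u|\le1$, the coefficients are bounded Lipschitz functions of $(y,\bar u,\nabla^S\bar u)$ and $a^{ij}$ is uniformly elliptic. At $(y,0,0)$, $a^{ij}$ is the inverse metric of $S$. The coefficients $b^i$ and $b$ tend to zero with $h(S)$ and $\nabla^Sh(S)$. Comparing the connections of $S$ and of the graph $\Sigma$, we see that
\begin{equation}\label{two hessians}
\nabla^\Sigma\nabla^\Sigma u=\nabla^S\nabla^S\bar u+O\big(|\nabla^S\bar u|\,(\bar u+|\nabla^S\bar u|+|\nabla^S\bar u|\,|\nabla^S\nabla^S\bar u|)\big).
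\end{equation}

\section{Results from the literature}\label{known}

Recall that $2\le n\le5$. The first lemma is due to \cite{Schoen} for $n=2$. For $n=3,\,4,\,5$, it is equivalent to the stable Bernstein theorems in \cite{CL}, \cite{CLMS}, and \cite{Mazet}.

\begin{lem}\label{interior}
There is $C_0>1$ with the following property. Let $\Sigma\subset\R^{n+1}$ be a two-sided minimal hypersurface. If $B_r^\Sigma(x)$ is relatively compact, disjoint from $\partial\Sigma$, and stable, then $|h(\Sigma)|(x)\le C_0/r$.
\end{lem}

For the next lemma, see \cite{KW} if $n=2$, \cite{CFFS} if $n=3$, \cite{FRS} if $n=4$, and \cite[Corollary 1.2]{LongZhou} in general.

\begin{lem}\label{bernoulli}
Let $G\subset\R^n$ be a closed domain with smooth nonempty boundary. If $v\in C^\infty(G)$ satisfies \eqref{limit equation} and \eqref{limit stability} with $L=0$, then $\nabla^2v=0$.
\end{lem}

\begin{lem}\label{hodograph}
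Let $v\ge0$ be a smooth solution of a uniformly elliptic equation $a^{ij}\partial_i\partial_jv=\psi$ in a smooth domain. Assume that $v=0$ on a part of the boundary and that the length of $\nabla v$ with respect to a Riemannian metric equals a constant in $[1,2]$ there. Locally near this part, $v$ and the boundary are bounded in $C^{2,\alpha}$, $0<\alpha<1$, in terms of the ellipticity constants, the $C^2$-norms of $v$ and of the metric, and the $C^{0,1}$-norms of $a^{ij}$ and $\psi$.
\end{lem}
\begin{proof}
The partial hodograph transform \cite{KN} gives a uniformly elliptic equation with Lipschitz coefficients on a half-ball and a nonlinear oblique boundary condition. The gradient of the solution has small oscillation on small balls. We may thus freeze the boundary condition, apply the linear Schauder estimates \cite[\S6.7]{GT}, and absorb the error; cp.~\cite[Proposition 4.11]{CEL}.
\end{proof}

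\begin{lem}\label{minimizers}
If $\theta$ is sufficiently close to $\pi$, then the boundary in $D(S)$ of a local minimizer of \eqref{energy} is smooth up to $S$ and meets $S$ at angle $\theta$.
\end{lem}
\begin{proof}
By \cite{DPM} and dimension reduction, it suffices that minimizing cones in a half-space with an isolated singularity are flat. By \cite[Theorem 1.4]{CEL}, this holds for such angles if the homogeneous minimizers of the Bernoulli problem are flat. The latter is proved in \cite{JS} for $n\le4$ and in \cite[Theorem 1.1]{OpenAI} for $n=5$.
\end{proof}

\end{document}
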